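\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{coro}[prop]{Corollary}

\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\renewcommand{\P}{{\bf P}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ra}{\rightarrow}
\newenvironment{pf}{\noindent{\em Proof.}\ }{\hfill $\Box$\medskip}

\title{Rational points on some Fano varieties\\ of Picard number one and two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Batyrev and Tschinkel disproved the original form of Manin's conjecture
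by means of cubic bundles of Picard number $2$. We show that the
predicted order of growth already fails in Picard number $1$. We exhibit
a smooth Fano sixfold over $\Q$ with geometric Picard group $\Z$ such
that, over every number field, every nonempty open subset contains
$\gg B\log B$ points of anticanonical height at most $B$. On a second
such sixfold we obtain $B(\log B)^7$, over fields which depend on the
open subset. For every fixed Picard number $t\geq 2$ we obtain
arbitrarily large powers of $\log B$, over every number field. We also
remove the restriction on the field for the fourfolds of Batyrev and
Tschinkel, and give a cubic bundle of dimension $3$ which is a
counterexample over every number field.
\end{abstract}

\section{Fano varieties}

Denote by $A$ the space of $3\times 3$ matrices over $\Q$, and by
$\fd\subset A$ the subspace of diagonal matrices. The group
$G=SO_3\times SO_3$, formed with respect to $x_1^2+x_2^2+x_3^2$, acts on
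$A$ by $(g,h)a=gah^t$. Put
\[ M=\overline{G\cdot\fd}\ \subset\ \Gr(3,A), \]
and write $L$ for the Pl\"ucker class. The subspaces spanned by
\[
\begin{pmatrix} p&-q&0\\ q&p&0\\ 0&0&0\end{pmatrix},\quad
\begin{pmatrix} r&s&0\\ s&-r&0\\ 0&0&0\end{pmatrix},\quad
\begin{pmatrix} 0&0&0\\ 0&0&0\\ 0&0&1\end{pmatrix},
\qquad (p:q),\,(r:s)\in\P^1,
\]
form a surface $Y\cong\P^1\times\P^1$ with $L|_Y=\cO(1,1)$. It contains
$\fd$ (take $q=s=0$). An element of the maximal torus
$T=SO_2\times SO_2$ with angles $(\theta_1,\theta_2)$ rotates $(p,q)$ by
$\theta_1-\theta_2$ and $(r,s)$ by $\theta_1+\theta_2$. Hence
$Y=\overline{T\cdot\fd}\subset M$.

\begin{prop}\label{sixfold}
The variety $M$ is smooth of dimension $6$. Over every field of
characteristic $0$ one has $\Pic\,M=\Z L$ and $-K_M=2L$. In particular
$M$ is Fano and $-K_M|_Y=-K_Y$.
\end{prop}

Through $\mathfrak{so}_3\times\mathfrak{so}_3\cong\mathfrak{so}_4$, the
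variety $M$ becomes the Grassmannian model of the variety of polar
simplices of a quadric surface. Its smoothness, Picard number and index
are due to Ranestad and Schreyer \cite{RS}, as corrected in \cite{JRS}.
We give a direct proof by the fixed point method of Iliev and Manivel
\cite{IM1,IM2}.

We shall use the theorem of Bia{\l}ynicki-Birula \cite{BB}: if
${\bf G}_m$ acts on a smooth projective complex variety $X$, then
\begin{equation}\label{bb}
b_m(X)=\sum_C b_{m-2d_C}(C),
\end{equation}
where $C$ runs over the components of the fixed locus and $d_C$ is the
number of positive weights normal to $C$. If the fixed points are
isolated, then $X$ is paved by affine spaces.

\medskip
\noindent{\em Proof of \ref{sixfold}.}
It suffices to work over $\C$. If $\xi,\eta$ are skew-symmetric and
$\xi d-d\eta$ is diagonal for all $d\in\fd$, then $\xi=\eta=0$. So the
stabilizer of $\fd$ is finite and $\dim M=6$.

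Identify $A$ with $\C^3\otimes\C^3$. The bracket
$[a,b]=(ab^t-ba^t,\ a^tb-b^ta)$ is $G$-equivariant, and
\[ [u\otimes v,\,u'\otimes v']=
\bigl((v,v')\,u\wedge u',\ (u,u')\,v\wedge v'\bigr). \]
It vanishes identically on $\fd$, hence on every $\fa\in M$. Therefore
the Zariski tangent space $T_\fa M$ is contained in
\[ \Theta_\fa=\{\phi\in\Hom(\fa,A/\fa)\mid
[a,\phi(b)]=[b,\phi(a)]\ \mbox{ for all } a,b\in\fa\}. \]

\smallskip
{\em Step 1: fixed points.}
Choose $SO_2$-eigenvectors $u_+,u_0,u_-$ of weights $1,0,-1$ with
$(u_+,u_-)=(u_0,u_0)=1$; the other scalar products are zero. We use the
indices $+,0,-$ and $1,0,-1$ interchangeably. The vectors
$e_{ij}=u_i\otimes u_j$ have pairwise different $T$-weights $(i,j)$,
which fill the square $\{-1,0,1\}^2$. By the formula for the bracket, two
different $e_{ij}$ have bracket zero exactly when their weights lie on
one side of the square or differ by $(\pm1,\pm1)$.

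The Weyl group of $G$ and the transposition of matrices preserve $M$, and
together they induce all symmetries of the square. Up to these
symmetries, a $T$-fixed point of $M$ is therefore one of
\[ \fa_1=\langle e_{-+},e_{0+},e_{++}\rangle,\quad
\fa_2=\langle e_{++},e_{0+},e_{+0}\rangle,\quad
\fa_3=\langle e_{00},e_{++},e_{+-}\rangle. \]
Each of these has four images under the symmetries. Among the twelve
subspaces, only $\fa_1$, its transpose and $\fa_2$ are stable under the
Borel subgroup which raises weights.

\smallskip
{\em Step 2: smoothness.}
At $\fa_1=\C^3\otimes u_+$ write
$\phi(u\otimes u_+)=Pu\otimes u_0+P'u\otimes u_-$ with
$P,P'\in{\rm End}\,\C^3$. The first component of the equation for
$\Theta_{\fa_1}$ reads $P'u\wedge u'+u\wedge P'u'=0$. Since
$\mathfrak{gl}_3$ acts faithfully on $\Lambda^2\C^3$, we get $P'=0$. The
second component then says that $P$ is symmetric. So $\Theta_{\fa_1}$ has
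dimension $6$, with weights
\begin{equation}\label{w1}
(-2,-1),\ (-1,-1),\ (0,-1),\ (0,-1),\ (1,-1),\ (2,-1).
\end{equation}

At $\fa_2$ put $a=e_{++}$, $b=e_{0+}$, $c=e_{+0}$ and
$w_{ij}=u_i\wedge u_j$. For a linear combination $z=\sum z_{ij}e_{ij}$ of
the six remaining basis vectors we have
\begin{align*}
[a,z]&=(z_{0-}w_{+0}+z_{--}w_{+-},\ \ z_{-0}w_{+0}+z_{--}w_{+-}),\\
[b,z]&=(-z_{+-}w_{+0}+z_{--}w_{0-},\ \ z_{00}w_{+0}+z_{0-}w_{+-}),\\
[c,z]&=(z_{00}w_{+0}+z_{-0}w_{+-},\ \ -z_{-+}w_{+0}+z_{--}w_{0-}).
\end{align*}
Let $\alpha,\beta,\gamma$ be the images of $a,b,c$ under $\phi$. The
equations $[a,\beta]=[b,\alpha]$, $[a,\gamma]=[c,\alpha]$ and
$[b,\gamma]=[c,\beta]$ amount to
\begin{gather*}
\alpha_{--}=\alpha_{0-}=\alpha_{-0}=\alpha_{00}
=\beta_{--}=\beta_{-0}=\gamma_{--}=\gamma_{0-}=0,\\
\beta_{0-}=-\alpha_{+-},\quad \gamma_{-0}=-\alpha_{-+},\quad
\gamma_{+-}=-\beta_{00},\quad \gamma_{00}=-\beta_{-+}.
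\end{gather*}
The free coordinates are $\alpha_{+-}$, $\alpha_{-+}$, $\beta_{00}$,
$\beta_{-+}$, $\beta_{+-}$, $\gamma_{-+}$. So $\Theta_{\fa_2}$ has
dimension $6$, with weights
\begin{equation}\label{w2}
(0,-2),\ (-2,0),\ (0,-1),\ (-1,0),\ (1,-2),\ (-2,1).
\end{equation}

The singular locus of $M$ is closed and $G$-stable. If it were nonempty,
it would contain a point fixed by the Borel subgroup. We have just seen
that the tangent space at such a point has dimension at most $6$. Hence
$M$ is smooth.

\smallskip
{\em Step 3: the normal bundle of $Y$.}
The $T$-fixed points of $Y$ are the four subspaces of type $\fa_3$. The
weights of $T_{\fa_3}Y$ are $(-2,\pm2)$. The four root vectors of $G$
send $e_{00}$ to nonzero multiples of $e_{\pm0}$, $e_{0\pm}$, and these
do not lie in $\fa_3$. So they give nonzero tangent vectors of weights
$(\pm1,0)$, $(0,\pm1)$. The six weights obtained are different, and
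therefore they are the weights of $T_{\fa_3}M$. The same argument applies
at the other three points.

Consequently the $T$-equivariant map of rank $4$ bundles
\[ ({\rm Lie}\,G/{\rm Lie}\,T)\otimes\cO_Y\ra N_{Y/M} \]
is an isomorphism at every fixed point. Its degeneracy locus is closed
and $T$-stable, hence empty. Thus $N_{Y/M}$ is trivial and
$-K_M|_Y=-K_Y=2L|_Y$.

\smallskip
{\em Step 4: the Picard group.}
Take the one-parameter subgroup of $T$ on which the weight $(i,j)$
becomes $i+3j$. It separates the nine vectors $e_{ij}$, so it has the
same fixed points as $T$. By (\ref{w1}), the numbers of positive weights
at the four subspaces of type $\fa_1$ are $0,2,4,6$. By (\ref{w2}), at
those of type $\fa_2$ they are $1,3,3,5$. By Step 3, at those of type
$\fa_3$ they are at least $2$. Now (\ref{bb}) gives $b_2(M)\leq1$.

As $M$ is projective and paved by affine spaces,
$\Pic\,M=H^2(M,\Z)\cong\Z$. The class $L$ has degree $1$ on the lines of
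$Y$, so it is a generator. Restriction to $Y$ shows that $-K_M=2L$.
\hfill$\Box$

\medskip

Next let $R\subset\Gr(2,\mathfrak{sl}_3)$ be the closure of the set of
Cartan subalgebras. By \cite{IM1} it is a smooth Fano sixfold of Picard
number $1$ and index $3$. The subspaces spanned by ${\rm diag}(1,1,-2)$
and a nonzero element of the upper left block $\mathfrak{sl}_2$ form a
linear plane $\Pi\subset R$, one of those studied in \cite{IM1}. It
contains the diagonal Cartan subalgebra $\mathfrak h$. Since $R$ contains
lines, the Pl\"ucker class $L_R$ generates $\Pic\,R$, and $-K_R=3L_R$. By
Bertini's theorem there is a smooth divisor $D\in|4L_R|$ over $\Q$ such
that $D\cap\Pi$ is a smooth quartic curve. Let $f:R'\ra R$ be a double
cover over $\Q$ branched along $D$.

\begin{prop}\label{cover}
The variety $R'$ is a smooth Fano sixfold of geometric Picard number $1$.
For $g$ in a nonempty open subset of $PGL_3$, the surface
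$S_g=f^{-1}(g\Pi)$ is a Del Pezzo surface of degree $2$, and
$-K_{R'}|_{S_g}=-K_{S_g}$.
\end{prop}

\begin{pf}
The Hurwitz formula gives $-K_{R'}=f^*L_R$. The divisor $D$ is ample in
$R$, and it is isomorphic to the ramification divisor, which is ample in
$R'$. Two applications of the Lefschetz theorem give
$b_2(R')=b_2(D)=b_2(R)=1$. The condition that $D\cap g\Pi$ be a smooth
quartic is open in $g$ and holds for $g=1$. Under this condition $S_g$ is
a double plane branched along a smooth quartic, and its anticanonical
class is the pull-back of a line.
\end{pf}

For $k\geq2$ let $Q_k$ be the Quot scheme of exact sequences
\[ 0\ra\cS\ra\cO_{\P^1}^{\,2}\ra\cT\ra0 \]
with $\cT$ of length $k$. It is projective with tangent spaces
$\Hom(\cS,\cT)$, and it is smooth of dimension $2k$ because
${\rm Ext}^1(\cS,\cT)=0$. If ${\bf x}=(x_1,\ldots,x_k)$ are distinct
points of $\P^1$, the quotients with support $\{x_1,\ldots,x_k\}$ form a
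subvariety $Y_{\bf x}\cong(\P^1)^k$. The geometry of these schemes is
well understood (see \cite{Bif,GS}); we prove what is needed.

\begin{prop}\label{quot}
The scheme $Q_k$ is a Fano variety of Picard number $2$ over every field
of characteristic $0$, and $-K_{Q_k}|_{Y_{\bf x}}=-K_{Y_{\bf x}}$.
\end{prop}

\begin{pf}
Let ${\bf G}_m$ scale one summand of $\cO^2$. The fixed points are the
subsheaves $\cS=\cO(-D_1)\oplus\cO(-D_2)$ with $D_1,D_2$ effective. So
the fixed components are $\P^i\times\P^{k-i}$, where
$i=\deg D_1=0,\ldots,k$. The normal space is
\[ \Hom(\cO(-D_2),\cO_{D_1})\oplus\Hom(\cO(-D_1),\cO_{D_2}), \]
and its summands have dimensions $i$, $k-i$ and opposite weights. By
(\ref{bb}), $b_0(Q_k)=1$ and
$b_2(Q_k)=b_2(\P^k)+b_0(\P^1\times\P^{k-1})=2$.

Now let $\cT$ denote the universal quotient on $Q_k\times\P^1$. The
direct image $E_j$ of $\cT(j)$ on $Q_k$ is a vector bundle of rank $k$.
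Put $\lambda_j=c_1(E_j)$ and $h=\lambda_0-\lambda_{-1}$. The Beilinson
resolution
\[ 0\ra E_{-1}\boxtimes\cO(-1)\ra E_0\boxtimes\cO\ra\cT\ra0 \]
shows that $\lambda_j=\lambda_0+jh$. Its determinant defines the support
morphism $Q_k\ra\P^k$, and $h$ is the pull-back of the hyperplane class.
Using $[\cS]=2[\cO]-[\cT]$ and the resolution, we find in $K$-theory
\[ [T_{Q_k}]=2[E_0]-[E_0^\vee\otimes E_0]+[E_{-1}^\vee\otimes E_1]. \]
Hence
\[ -K_{Q_k}=2\lambda_0+k(\lambda_1-\lambda_{-1})=2\lambda_k. \]

At each point $\cS\cong\cO(-a)\oplus\cO(-b)$ with $a,b\geq0$ and $a+b=k$.
So $\cS(k)$ is globally generated and $H^1(\cS(k))=0$. It follows that
$E_k$ is a quotient of $H^0(\P^1,\cO(k))^2\otimes\cO$, and that the
resulting morphism to a Grassmannian is injective. Thus $\lambda_k$ is
ample. The classes $h$ and $\lambda_k$ are defined over $\Q$. They are
independent, since $h$ is nonzero and trivial on $Y_{\bf x}$. Finally,
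$E_k|_{Y_{\bf x}}$ is the direct sum of the pull-backs of $\cO(1)$ from
the $k$ factors, so $-K_{Q_k}|_{Y_{\bf x}}=\cO(2,\ldots,2)$.
\end{pf}

We also need two cubic bundles. The first is the fourfold of \cite{BT},
\[ X_4:\quad l_0({\bf x})y_0^3+\cdots+l_3({\bf x})y_3^3=0
\quad\mbox{in }\P^2\times\P^3, \]
where the $l_i$ are linear forms over $\Q$, any three of them
independent. It is a smooth Fano variety of Picard number $2$ with
$-K=\cO(2,1)$. The forms satisfy a relation $\sum c_il_i=0$ with all
$c_i\in\Q^*$. Let $\Sigma\subset\P^3$ be the surface $\sum c_iz_i^3=0$.

The second is the blow-up $Z$ of the smooth cubic threefold
\[ V:\quad 6(y_0^3+y_1^3+y_2^3)+u^3+v^3=0 \]
along the smooth curve $u=v=0$. It is the divisor $x_0v=x_1u$ in
$\P^1\times V$, and $-K_Z=\cO(1,1)$. Hence $Z$ is a smooth Fano threefold
of Picard number $2$. Its fibre over $(x_0:x_1)\in\P^1$ is the diagonal
cubic surface
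\begin{equation}\label{fibre}
6(y_0^3+y_1^3+y_2^3)+(x_0^3+x_1^3)y_3^3=0.
\end{equation}
For both $X_4$ and $Z$, the anticanonical class restricts to the
anticanonical class of each smooth fibre.

\section{Heights on products of lines and on surfaces}

Fix a number field $F$, with absolute values normalized to satisfy the
product formula. Every variety $X$ considered below has a globally
generated anticanonical bundle. A finite generating set of sections $s_i$
defines the height $H(x)=\prod_v\max_i|s_i(x)|_v$ on $X(F)$. By Weil's
theorem, another choice changes $H$ by a factor bounded above and below.

\begin{dfn}
{\rm For a Zariski open subset $U\subset X_F$ we write $N(U,B)$ for the
number of points $x\in U(F)$ with $H(x)\leq B$.}
\end{dfn}

A bound $N(U,B)\gg B(\log B)^m$ is asserted for large $B$, with a
constant depending on $F$, $U$ and $H$. Its validity does not depend on
the choice of $H$. The next observation is the principle of \cite{BT}.

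\begin{prop}\label{principle}
Let $W\subset X_F$ be a smooth closed subvariety which meets $U$ and
satisfies $-K_X|_W=-K_W$. If $N(U\cap W,B)\gg B(\log B)^m$ for an
anticanonical height on $W$, then $N(U,B)\gg B(\log B)^m$.
\end{prop}

\begin{pf}
The restriction to $W$ of an anticanonical height on $X$ is an
anticanonical height on $W$.
\end{pf}

\begin{prop}\label{lines}
Every nonempty open subset $U\subset(\P^1_F)^k$ satisfies
\[ N(U,B)\gg B(\log B)^{k-1}. \]
\end{prop}

\begin{pf}
We may take $H=\prod_i H_1(x_i)$, where $H_1$ is the square of the
standard height on $\P^1(F)$. Choose a nonzero multihomogeneous form $P$,
of degree $d$ in each factor, which vanishes outside $U$. For nonempty
finite sets $I_1,\ldots,I_k\subset\P^1(F)$, induction on $k$ shows that
the proportion of zeros of $P$ in $I_1\times\cdots\times I_k$ is at most
$\sum_i d/|I_i|$.

Put $A_j=\{x\in\P^1(F)\mid 2^{j-1}<H_1(x)\leq2^j\}$. By Schanuel's
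theorem \cite{Sch}, the number of points with $H_1\leq B$ is asymptotic
to a positive multiple of $B$. So there are $c>0$ and $j_0$ such that
$|A_j|\geq\max(2dk,\,c2^j)$ for $j\geq j_0$. Let
$J=\lfloor\log_2B\rfloor$. There are $\gg J^{k-1}$ tuples
$(j_1,\ldots,j_k)$ with all $j_i\geq j_0$ and sum $J$. The corresponding
sets $A_{j_1}\times\cdots\times A_{j_k}$ are disjoint and consist of
points of height at most $B$. Each of them contains at least
$\frac12c^k2^J$ points of $U$.
\end{pf}

For surfaces we use a result of Frei, Loughran and Sofos. Let
$S\ra\P^1$ be a smooth projective surface over $F$ all of whose fibres
are plane conics. A singular fibre over a closed point is {\em split} if
its two components are defined over the residue field. The Picard number
of $S$ over $F$ is $\rho(S)=2+\sigma$, where $\sigma$ is the number of
closed points with split singular fibre \cite[Lemma 2.1]{FLS}.

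\begin{theo}[{\cite[Theorem 1.6]{FLS}}]\label{fls}
Suppose that $S(F)\neq\emptyset$, and that the closed points with
non-split singular fibre have total degree at most $3$. Then
$N(U,B)\gg B(\log B)^{\rho(S)-1}$ for every nonempty open subset
$U\subset S$.
\end{theo}

From now on, $\nu=2$ if $\sqrt{-3}\in F$, and $\nu=1$ otherwise.

\begin{coro}\label{cubic}
Let $a,b\in F^*$, and let $U$ be a nonempty open subset of the surface
\[ S_{a,b}:\quad a(y_0^3+y_1^3)+b(y_2^3+y_3^3)=0. \]
Then $N(U,B)\gg B(\log B)^{2\nu}$. If $a=b$, then
$N(U,B)\gg B(\log B)^{3\nu}$.
\end{coro}

\begin{pf}
The surface contains the line $y_0+y_1=y_2+y_3=0$, so it has rational
points. Put $y_0+y_1=sw$, $y_2+y_3=tw$, $p=y_0-y_1$ and $q=y_2-y_3$. The
conics residual to the line are
\[ (as^3+bt^3)w^2+3asp^2+3btq^2=0,\qquad (s:t)\in\P^1. \]
The fibres over $s=0$ and $t=0$ are split exactly when $\nu=2$. The other
singular fibres lie over $as^3+bt^3=0$. They are split, because
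$-bt/(as)=(s/t)^2$ there. So \ref{fls} applies, and
$\rho(S_{a,b})=2\nu+e$, where $e\geq1$ is the number of irreducible
factors of $as^3+bt^3$ over $F$. If $a=b$, then $e=\nu+1$.
\end{pf}

The case $a=b$ is the one used in \cite[Theorem 1.3]{FLS}.

\section{Rational points on $M$, $R'$, $Q_k$, $X_4$ and $Z$}

We begin with Picard number $1$.

\begin{theo}\label{t1}
For every number field $F$ and every nonempty open subset
$U\subset M_F$,
\[ N(U,B)\gg B\log B. \]
\end{theo}

\begin{pf}
The elements $g\in G$ with $g\fd\in U$ form a nonempty open subset. The
Cayley transform shows that $G(\Q)$ is Zariski dense in $G$, so we can
choose such a $g$ in $G(\Q)$. The surface $gY$ meets $U$ and is
isomorphic to $\P^1\times\P^1$ over $\Q$. By \ref{sixfold},
$-K_M|_{gY}=-K_{gY}$. The bound follows from \ref{principle} and
\ref{lines} with $k=2$.
\end{pf}

\begin{theo}\label{t2}
Let $U\subset R'$ be a nonempty open subset defined over a number field
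$E$. There is a finite extension $F_0$ of $E$, depending on $U$, such
that over every number field $F\supset F_0$,
\[ N(U,B)\gg B(\log B)^7. \]
\end{theo}

\begin{pf}
The set $f(U)$ contains a dense open subset of $R$, and the orbit of
$\mathfrak h$ is dense. So there is a $g\in PGL_3(\Q)$ which lies in the
open set of \ref{cover} and satisfies $g\mathfrak h\in f(U)$. Then $S_g$
meets $U$. Choose $F_0$ so that, over $F_0$, the surface $S_g$ is the
blow-up of $\P^2$ in seven rational points. Over any $F\supset F_0$, the
lines through one of these points define a conic bundle with six singular
fibres, all split. Thus $\rho(S_g)=8$, and \ref{fls} and \ref{principle}
give the bound.
\end{pf}

From Picard number $2$ on, the exponent is unbounded.

\begin{theo}\label{t3}
Let $k,t\geq2$. The smooth Fano variety $X=Q_k\times(\P^1)^{t-2}$ has
dimension $2k+t-2$ and Picard number $t$. For every number field $F$ and
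every nonempty open subset $U\subset X_F$,
\[ N(U,B)\gg B(\log B)^{k+t-3}. \]
\end{theo}

\begin{pf}
The first assertion follows from \ref{quot}. The quotients supported at
$k$ distinct points form a nonempty open subset of the irreducible
variety $Q_k$. Hence the tuples ${\bf x}$ for which
$W=Y_{\bf x}\times(\P^1)^{t-2}$ meets $U$ contain a nonempty open subset
of $(\P^1)^k$. Choose such a tuple with rational coordinates. Then
$W\cong(\P^1)^{k+t-2}$ over $\Q$, and $-K_X|_W=-K_W$ by \ref{quot}. We
conclude by \ref{principle} and \ref{lines}.
\end{pf}

We now turn to the cubic bundles.

\begin{theo}\label{t4}
For every number field $F$ and every nonempty open subset
$U\subset(X_4)_F$,
\[ N(U,B)\gg B(\log B)^{2\nu}. \]
If $\Sigma(F)\neq\emptyset$, the exponent $2\nu$ can be replaced by
$3\nu$.
\end{theo}

\begin{pf}
The forms $l_i$ identify the base $\P^2$ with the plane
$\sum c_ia_i=0$ in $\P^3$. There is a dense open subset $U'$ of this
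plane over which all $a_i$ are nonzero and every fibre meets $U$. For
${\bf z}=(z_0,\ldots,z_3)$ put
\[ a=c_2z_2^3+c_3z_3^3,\qquad b=-c_0z_0^3-c_1z_1^3,\qquad
\psi({\bf z})=(az_0^3:az_1^3:bz_2^3:bz_3^3). \]
The point $\psi({\bf z})$ lies in the plane. The rational map $\psi$ is
dominant: on the cone over $\Sigma$ we have $a=b$, and there $\psi$
agrees with the finite surjective map
${\bf z}\mapsto(z_0^3:\cdots:z_3^3)$. So there is a ${\bf z}\in\Q^4$ with
$\psi({\bf z})\in U'$. The substitution $y_i\mapsto y_i/z_i$ identifies
the fibre over this point with $S_{a,b}$. The first bound follows from
\ref{cubic} and \ref{principle}.

If $\Sigma(F)\neq\emptyset$, then $\Sigma$ is unirational over $F$
\cite{Kol}, so $\Sigma(F)$ is Zariski dense. We may then choose ${\bf z}$
over $F$ with $a=b$, and use the second bound in \ref{cubic}.
\end{pf}

\begin{theo}\label{t5}
For every number field $F$ and every nonempty open subset
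$U\subset Z_F$,
\[ N(U,B)\gg B(\log B)^{3\nu}. \]
\end{theo}

\begin{pf}
The curve $x_0^3+x_1^3=6$ is birational to $\eta^2=\xi^3-2^63^5$ via
\[ \xi=\frac{72}{x_0+x_1},\qquad \eta=\frac{216(x_0-x_1)}{x_0+x_1}. \]
The point $(\xi,\eta)=(28,80)$ has infinite order by the Nagell--Lutz
theorem, because $5$ divides $80$ but not the discriminant. So the curve
has infinitely many rational points, and they give infinitely many points
$(x_0:x_1)\in\P^1(\Q)$. By (\ref{fibre}), the fibre of $Z$ over each of
them is $S_{1,1}$. All but finitely many of these fibres meet $U$, and we
apply \ref{cubic} and \ref{principle} to one that does.
\end{pf}

\section{Conclusions}

The expectation of \cite{FMT,BM}, in the form considered in \cite{BT},
is the following.

\begin{conj}\label{manin}
A smooth Fano variety $X$ over a number field has a nonempty open subset
$U$ such that, over all number fields $F$ containing a suitable finite
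extension of the ground field,
\[ N(U,B)\sim c_F\,B(\log B)^{t-1}, \]
where $t$ is the Picard number of $X_F$.
\end{conj}

Batyrev and Tschinkel \cite{BT} refuted it with the bound $B(\log B)^3$
on cubic bundles $X_{n+2}\subset\P^n\times\P^3$, for which $t=2$. Their
field had to contain $\sqrt{-3}$ for $n\geq3$, a field depending on the
variety for $n=2$, and a field depending on $U$ for $n=1$.
Counterexamples over arbitrary number fields were given in \cite{Lou,LR}.
For $n=3$, Frei, Loughran and Sofos \cite[Theorem 1.3]{FLS} obtained
$B(\log B)^{3\nu}$ over every number field. Gao \cite{Gao2} recently
obtained $B(\log B)^3$ on a Fano threefold with $t=3$.

In Picard number $1$, the work of Browning and Loughran \cite{BL} and of
Gao \cite{Gao1} rests on dense families of curves, each with $\asymp B$
points. Such curves affect the leading constant, but none of them exceeds
the predicted order $B$. As far as we know, Theorems \ref{t1} and
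\ref{t2} give the first smooth Fano varieties of Picard number $1$ on
which that order is exceeded in every open subset, and Theorem \ref{t3}
gives the first examples with fixed Picard number and unbounded exponent.
Together they show that, for every $t\geq1$ and over every number field,
even the upper bound $N(U,B)\ll B(\log B)^{t-1}$ fails for all open
subsets of some smooth Fano variety of geometric Picard number $t$.

Theorem \ref{t4} removes the condition on the field in the case $n=2$ of
\cite{BT}. Theorem \ref{t5} attains the bound of \cite{FLS} in dimension
$3$ with $t=2$. Here $Z$ takes the place of the hypersurface $X_3$, for
which we prove nothing new.

Two questions are left open. First, we have not obtained arbitrarily
large exponents for $t=1$. Our best exponents there are $1$ over a fixed
field and $7$ when the field may depend on $U$. Second, Peyre \cite{Pey}
proposed to remove a thin set in place of a closed one. Over a given
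field, the points counted above lie in a thin set by the main theorem of
\cite{LST}, so our results do not contradict this version. It fails for
some varieties with big anticanonical class \cite{LT}, and it remains
open for smooth Fano varieties over number fields.

\end{document}
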